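\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Centralizers in partially commutative algebras]{Centralizers in partially commutative\\ associative and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the centralizer of an arbitrary element $f$ of a partially commutative associative algebra over a field $k$. It is the tensor product of the algebra generated by the letters adjacent to all letters of $f$ and a subalgebra of $k[z_1,\dots,z_p]$, where $p$ is the number of components of the non-commutation graph on the letters of $f$. For $p=1$ this subalgebra can be taken of finite codimension. It is a polynomial algebra in $p$ variables if $f$ is a Lie element, and for every $f$ if the defining graph has no induced path or cycle on four vertices. Poroshenko's description of centralizers in partially commutative Lie algebras is a corollary.
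\end{abstract}

\maketitle

\section{Introduction}

Fix a finite simple graph $G$ with vertex set $X$, and write $x\leftrightarrow y$ when $x$ and $y$ are adjacent. Over a field $k$, the generators $X$ and the relations
\[
[x,y]=0\qquad (x\leftrightarrow y)
\]
define a \emph{partially commutative Lie algebra} $\cL=\cL_k(X;G)$ and a \emph{partially commutative associative algebra} $\cA=\cA_k(X;G)$. The second is the universal enveloping algebra of the first, so $\cL\subseteq\cA$. Over an integral domain both algebras are free modules (see \cite{DK92}), and their centralizers are obtained by intersection from those over the field of fractions. We therefore work over a field, of any characteristic.

Commuting elements are well understood in partially commutative monoids \cite{Du86} and groups \cite{Se89}. Centralizers in $\cL$ were found by Poroshenko \cite{Po12}. For $\cA$ only partial results have been available; see the survey \cite{PT20}. If $G$ has no edges, Bergman's theorem \cite{Be69} says that the centralizer of a nonscalar element is a polynomial algebra in one variable. Its analogue for free group algebras is proved in \cite{Mi18,MM26}. The result closest to ours is that of Snoj \cite{Sn26}. It concerns the free product of a free algebra and a polynomial algebra, where $G$ is a clique together with isolated vertices, and states that centralizers of nonscalar elements are commutative.

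We treat all graphs and all elements. For $f\in\cA$ let $\supp(f)$ be the set of letters occurring in $f$. For $S\subseteq X$ let $\cA_S$ be the subalgebra generated by $S$, and let $S^\perp$ be the set of vertices adjacent to every vertex of $S$. The \emph{components} of $S$ are the vertex sets of the connected components of the complement of the induced subgraph $G(S)$. We call $S$ \emph{connected} if it has exactly one component. Finally, $C(f)$ is the centralizer of $f$ in $\cA$, and $C_0(f)=C(f)\cap\cA_{\supp(f)}$.

\begin{maintheorem}
Let $f\in\cA\setminus k$, and let $S_1,\dots,S_p$ be the components of $S=\supp(f)$. Then
\[
C(f)=C_0(f)\otimes\cA_{S^\perp},
\]
and $C_0(f)$ is isomorphic to a subalgebra of $k[z_1,\dots,z_p]$. Moreover:
\begin{enumerate}
\item if $p=1$, then $C_0(f)$ is isomorphic to a subalgebra of finite codimension in $k[z]$;
\item if $G(S)$ has no induced path or cycle on four vertices, then $C_0(f)$ is a polynomial algebra in $p$ variables;
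\item if $f\in\cL$, and $f=f_1+\dots+f_p$ with $f_j\in\cL\cap\cA_{S_j}$, then $C_0(f)$ is the polynomial algebra $k[f_1,\dots,f_p]$.
\end{enumerate}
\end{maintheorem}

Intersecting the centralizer in (3) with $\cL$ gives the main theorem of \cite{Po12}. Part (2) contains Bergman's theorem, and it shows that the centralizers considered in \cite{Sn26} are polynomial algebras. The strongest natural statement would be that $C_0(f)$ is a polynomial algebra for every $G$ and $f$. We neither prove nor disprove it; the remark at the end of the paper says what is missing.

Section~\ref{s:prelim} contains notation, the splitting of $C(f)$, and an embedding of commutative subalgebras of $\cA$ in polynomial algebras. We then pass from special cases to the general one. Section~\ref{s:conn} deals with elements of connected support (Theorem~\ref{t:conn}), and Section~\ref{s:droms} with the graphs in (2) (Theorem~\ref{t:droms}). Arbitrary elements are treated in Section~\ref{s:gen} (Theorem~\ref{t:gen}), where we also obtain (3) (Corollary~\ref{c:lie}).

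\section{Preliminaries}\label{s:prelim}

Associative algebras and their subalgebras are unital. A \emph{domain} is a nonzero associative $k$-algebra without zero divisors, not necessarily commutative. Let $M$ be the monoid generated by $X$ subject to $xy=yx$ for $x\leftrightarrow y$, so that $\cA=k[M]$. Its elements are called \emph{monomials}, and $M_S$ is the submonoid generated by $S$. We shall also need the monoid algebra $D[M]$ over a domain $D$, in which $D$ commutes with $M$. The degree in a letter $x$ is denoted by $\deg_x$, and the \emph{multidegree} of a monomial is $\mdeg u=(\deg_xu)_{x\in X}$.

Let $\cE(S)$ consist of the one-element subsets of $S$ and the pairs of nonadjacent vertices of $S$. For $e\in\cE(X)$, erasing the letters outside $e$ is a homomorphism $\pi_e$ from $M$ to the free monoid $e^*$. The projection lemma (see \cite{DM97}) states that these homomorphisms embed $M_S$ in $\prod_{e\in\cE(S)}e^*$. Thus
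\begin{equation}\label{e:proj}
\cA_S\subseteq\bigotimes_{e\in\cE(S)}k\langle e\rangle .
\end{equation}
Commuting words of a free monoid are powers of one word. Hence commuting monomials of the same multidegree are equal.

Order each $e^*$ by length and then lexicographically, and order the product lexicographically. This gives a total order on $M$ whose strict inequalities are preserved by multiplication on either side. The largest monomial of a nonzero $f\in D[M]$ is denoted by $\lm f$. Then $D[M]$ is a domain and $\lm(fg)=\lm f\,\lm g$. Nonscalar elements of $\cA$ are transcendental over $k$.

If $w$ is a real function on monomials, let $w(f)$ be its maximum over the monomials of $f$, and let $f^w$ be the sum of the terms of $f$ at which the maximum is attained. If $w$ is a linear combination of the functions $\deg_x$, then $(fg)^w=f^wg^w$. We abbreviate $\lm(f^{\deg_x})$ to $\lm_xf$.

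\begin{lemma}\label{l:supp}
If $f,g\in D[M]$ commute, then every $x\in\supp(g)\setminus\supp(f)$ is adjacent to all of $\supp(f)$. Consequently, for $f\in\cA$ with support $S$ we have $C(f)=C_0(f)\otimes\cA_{S^\perp}$.
\end{lemma}

\begin{proof}
Suppose that $y\in\supp(f)$ is not adjacent to $x$. Put $w=N\deg_x+\deg_y$ with $N$ large. The monomials $\lm f^w$ and $\lm g^w$ commute. Their projections to $\{x,y\}^*$ are a positive power of $y$ and a word containing $x$, a contradiction. Thus $C(f)$ lies in $\cA_{S\cup S^\perp}=\cA_S\otimes\cA_{S^\perp}$, and the second assertion follows.
\end{proof}

The homomorphism in the next proof is due to Bergman \cite{Be69}, who defined it on finitely generated subalgebras of a free algebra. We show that it is defined and injective on a whole centralizer, with coefficients in any domain.

\begin{lemma}\label{l:retr}
Let $D$ be a domain, $Y$ a finite alphabet, and $f\in D[Y^*]\setminus D$. The centralizer of $f$ in $D[Y^*]$ embeds in $D[z]$ as a $k$-algebra.
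\end{lemma}

\begin{proof}
Order $Y$, adjoin a new least letter, and order the right infinite words in the enlarged alphabet lexicographically. For a nonzero $g\in D[Y^*]$ and an infinite word $\zeta$ put
\[
g\cdot\zeta=\max\{v\zeta\mid v\text{ is a word occurring in }g\}.
\]
The map $\zeta\mapsto g\cdot\zeta$ is strictly increasing, and $(gg')\cdot\zeta=g\cdot(g'\cdot\zeta)$. To see the latter, note that $vv'\zeta$ is maximal exactly when $v'\zeta=g'\cdot\zeta$ and $v(g'\cdot\zeta)=g\cdot(g'\cdot\zeta)$. These pairs $(v,v')$ contribute to $gg'$ a product of two nonzero elements, and all other pairs contribute other words.

For a nonempty word $u$, iteration shows that $u\zeta\le\zeta$ if and only if $u^\infty\le\zeta$. Let $\omega$ be the largest $u^\infty$, taken over the nonempty words $u$ of $f$. Then $f\cdot\zeta\le\zeta$ if and only if $\zeta\ge\omega$. If $g\ne0$ commutes with $f$, then $f\cdot\zeta\le\zeta$ is equivalent to $f\cdot(g\cdot\zeta)\le g\cdot\zeta$. Therefore
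\begin{equation}\label{e:fix}
\zeta\ge\omega\iff g\cdot\zeta\ge\omega .
\end{equation}
In particular $g\cdot\omega\ge\omega$. If $v\omega>\omega$ for a word $v$ of $g$, then $v\zeta>\omega$ for every $\zeta$ sharing a sufficiently long prefix with $\omega$. Using the new letter we can choose such a $\zeta$ below $\omega$, contrary to \eqref{e:fix}. Hence $g\cdot\omega=\omega$.

The set $W=\{v\in Y^*\mid v\omega\le\omega\}$ is a monoid, and the words with $v\omega<\omega$ form an ideal of it. The remaining words of $W$ are the powers of the primitive period $z$ of $\omega$. Deleting the words of the ideal is therefore a homomorphism $D[W]\to D[z]$. The equality $g\cdot\omega=\omega$ says that $g$ belongs to $D[W]$ and has nonzero image.
\end{proof}

\begin{lemma}\label{l:embed}
A commutative subalgebra $C\subseteq\cA$ of transcendence degree $d\ge1$ embeds in $k[z_1,\dots,z_d]$.
\end{lemma}

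\begin{proof}
Start from \eqref{e:proj} and treat the factors one at a time. Write the ambient algebra as $D\otimes k\langle e\rangle$, where $D$ is the tensor product of the other factors. Either $C\subseteq D$, or $C$ centralizes one of its own elements outside $D$ and Lemma~\ref{l:retr} applies. In both cases $C$ embeds in $D[z]$. In the end $C$ is embedded in a commutative polynomial algebra.

Reducing the number of variables to $d$ is a known step (compare \cite{Ea72}); we include a proof. For some $\varepsilon>0$ and all large $m$, the polynomials of degree at most $m$ in $C$ form a space of dimension at least $\varepsilon m^d$. They have as many leading exponents in the degree-lexicographic order. Hence there are $g_1,\dots,g_d\in C$ with linearly independent leading exponents $\alpha_1,\dots,\alpha_d$.

Choose a linear form $\lambda_1$ with positive integer coefficients such that, for each $i$, its maximum over the exponents of $g_i$ is attained only at $\alpha_i$. Add coordinate forms $\lambda_2,\dots,\lambda_d$ so that $\det(\lambda_j(\alpha_i))\ne0$. Send the monomial with exponent $\alpha$ to $\prod_jz_j^{\lambda_j(\alpha)}$. The images of the $g_i$ have independent lexicographic leading exponents, so they are algebraically independent. Every nonzero ideal of $C$ meets $k[g_1,\dots,g_d]$ nontrivially, because $C$ is a domain algebraic over this subalgebra. Thus the substitution is injective on $C$.
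\end{proof}

\section{Centralizers of elements with connected support}\label{s:conn}

The leading monomial of $f$ may omit most letters of $f$, and its centralizer may be much larger than that of $f$. To use all the letters, we move the weight from one letter to a nonadjacent one and follow the leading monomials.

\begin{lemma}\label{l:wall}
Let $D$ be a domain and let $f\in D[M]$ have connected support $S$. If $g\in D[M_S]$ commutes with $f$ and $\deg_xg=\deg_xf$ for some $x\in S$, then $\lm_xg=\lm_xf$.
\end{lemma}

\begin{proof}
For a weight $w$ put $\delta(w)=\mdeg\lm g^w-\mdeg\lm f^w$. Let $y\in S\setminus\{x\}$ be nonadjacent to $x$, and put
\[
\pi=\pi_{\{x,y\}},\qquad \eta=\deg_y-\deg_x,\qquad w_t=\deg_x+t\eta\quad(0\le t\le1).
\]
The set $I=\{t\mid w_t(g)=w_t(f)\}$ is closed and contains $0$. We claim that for $t\in I$ the coordinates of $\delta(w_t)$ at $x$ and $y$ vanish, and that $\delta(w_{t'})=\delta(w_t)$ for all $t'$ near $t$.

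Let $n=w_t(f)>0$, $F=f^{w_t}$ and $H=g^{w_t}$. Then $HF=FH$. The words $\pi(\lm F)$ and $\pi(\lm H)$ commute and have the same positive weight, so they are equal. This proves the first part of the claim.

Let $U$ be the set of monomials of weight $n$. For a function $\alpha\colon U\to\mathbb R$ put
\[
\varepsilon(\alpha)=\mdeg\lm H^\alpha-\mdeg\lm F^\alpha .
\]
Call a pair $(\alpha,\beta)$ \emph{admissible} if $\alpha(u)+\beta(v)$ depends only on $uv$, for $u,v\in U$. For such a pair, the terms of $HF=FH$ at which this sum is largest give $H^\alpha F^\beta=F^\alpha H^\beta$. Hence $\varepsilon(\alpha)=\varepsilon(\beta)$. We use this to show that $\varepsilon(\pm\eta)=\varepsilon(0)$.

1. Let $0<t<1$. Both letters have positive weight, so $\pi(u)$ is the only prefix of $\pi(uv)$ of weight $n$. Thus $(\pm\eta,0)$ is admissible.

2. Let $t=0$. Every $u\in U$ contains $x$ exactly $n$ times. Let $\gamma(u)$ be the number of letters $y$ before the first $x$ in $\pi(u)$. This number is determined by $uv$. So is $\deg_yu+\gamma(v)$, which counts the letters $y$ before the $(n+1)$st letter $x$ in $\pi(uv)$. Thus $(\pm\eta,\pm\gamma)$, with equal signs, and $(\pm\gamma,0)$ are admissible.

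3. The case $t=1$ follows from case 2 by exchanging $x$ and $y$.

For $t'\ne t$ close to $t$ we have $f^{w_{t'}}=F^{\pm\eta}$ and $g^{w_{t'}}=H^{\pm\eta}$, the sign being that of $t'-t$. This proves the claim.

The claim shows that $I$ is also open, so $I=[0,1]$ and $\delta(w_t)$ is constant. Therefore $\deg_yg=\deg_yf$ and $\delta(\deg_y)=\delta(\deg_x)$. Since $S$ is connected, repeating the argument gives these equalities for every $y\in S$. The coordinate of $\delta(\deg_y)$ at $y$ is $\deg_yg-\deg_yf=0$. Hence $\delta(\deg_x)=0$. The monomials $\lm_xg$ and $\lm_xf$ commute and have the same multidegree, so they are equal.
\end{proof}

\begin{lemma}\label{l:growth}
Let $D$ be a division algebra of finite dimension over a central subfield $Z$. Let $f\in D[M]$ have connected support $S$, and let $x\in S$. Denote by $C^{(m)}$ the space of elements of $D[M_S]$ that commute with $f$ and have degree at most $m$ in $x$, with $C^{(-1)}=0$. Then
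\[
\dim_ZC^{(m)}/C^{(m-1)}\le\dim_ZD\qquad(m\ge0).
\]
\end{lemma}

\begin{proof}
Let $g\in C^{(0)}$. By Lemma~\ref{l:supp}, the nonempty set $S\setminus\supp(g)$ is adjacent to all of $\supp(g)$. As $S$ is connected, $g\in D$.

Now let $g\in C^{(m)}\setminus C^{(m-1)}$ with $m>0$, and put $n=\deg_xf$. Lemma~\ref{l:wall} applied to $f^m$ and $g^n$ gives $(\lm_xg)^n=(\lm_xf)^m$. Roots in the ordered monoid $M$ are unique, so $u=\lm_xg$ depends only on $m$. Taking the coefficient of $u$ embeds $C^{(m)}/C^{(m-1)}$ in $D$.
\end{proof}

\begin{theorem}\label{t:conn}
If $f\in\cA$ has connected support, then $C_0(f)$ is isomorphic to a subalgebra of finite codimension in $k[z]$.
\end{theorem}

\begin{proof}
Put $C=C_0(f)$, fix $x\in\supp(f)$, and let $n=\deg_xf$. We first use the argument of Amitsur \cite{Am58} and Bergman \cite{Be69}. The residues modulo $n$ of the $x$-degrees of nonzero elements of $C$ form a cyclic group, say of order $r$. For each residue choose an element of $C$ of least degree. By Lemma~\ref{l:growth} with $D=k$, these $r$ elements generate $C$ as a $k[f]$-module. If the degree of $g\in C$ generates the cyclic group, then $1,g,\dots,g^{r-1}$ are independent over $k[f]$. So every element of $C$ is carried into $k[f,g]$ by multiplication by a nonzero element of $k[f]$. Since $C$ is a domain and $f$ is central in it, $C$ is commutative of transcendence degree one.

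By Lemma~\ref{l:embed} we may assume that $C\subseteq k[z]$. By the polynomial form of L\"uroth's theorem, a field between $k$ and $k(z)$ containing a nonconstant polynomial is generated by a polynomial. Thus $C$ has field of fractions $k(u)$ with $u\in k[z]$, and $C\subseteq k(u)\cap k[z]=k[u]$. The algebra $k[u]$ is a finite $C$-module with the same field of fractions. Hence $C$ contains a nonzero ideal of $k[u]$ and has finite codimension in it.
\end{proof}

\begin{corollary}\label{c:connlie}
If $f\in\cL$ has connected support, then $C_0(f)=k[f]$.
\end{corollary}

\begin{proof}
Identify $C_0(f)$ with a subalgebra of finite codimension in $k[z]$. Let $d$ be the degree function of the Poincar\'e--Birkhoff--Witt filtration of $\cA=U(\cL)$. Then $-d$ extends from $C_0(f)$ to a valuation of $k(z)$ which is trivial on $k$ and takes the value $-1$ at the polynomial $f$. Such a valuation is a multiple of $-\deg_z$. Hence $\deg_zg=d(g)\deg_zf$ for all nonzero $g\in C_0(f)$. All large integers occur as $\deg_zg$, so $\deg_zf=1$.
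\end{proof}

\section{Graphs without induced paths or cycles on four vertices}\label{s:droms}

To pass from Theorem~\ref{t:conn} to a polynomial algebra, we have to find the element $z$ inside $\cA$.

\begin{definition}
The graph $G$ has \emph{property} (N) if, for every field $k$ and every subalgebra $C\subseteq k[z]$ of finite codimension, each embedding $\varphi\colon C\to\cA_k(X;G)$ has the form $\varphi(Q)=Q(h)$ for some $h\in\cA_k(X;G)$.
\end{definition}

Such a subalgebra $C$ contains a nonzero ideal of $k[z]$, namely the annihilator of the $C$-module $k[z]/C$. Fix a monic nonconstant $P$ with $Pk[z]\subseteq C$. Given an embedding $\varphi$ of $C$ in a domain, put $c_i=\varphi(Pz^i)$ and $c=c_0$. An element $h$ of that domain satisfies $\varphi(Q)=Q(h)$ for all $Q\in C$ if and only if
\begin{equation}\label{e:h}
hc=c_1 .
\end{equation}
Indeed, \eqref{e:h} and cancellation show that $h$ commutes with $\varphi(C)$, and then $Q(h)c^N=\varphi(Q)c^N$ for $N\ge\deg Q$. The converse is clear. So $h$ is unique. Since \eqref{e:h} is linear in $h$, it suffices to check (N) over algebraically closed fields.

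\begin{lemma}\label{l:cone}
If $G$ has property \textup{(N)}, then so does the graph obtained by adding a vertex adjacent to all vertices of $G$.
\end{lemma}

\begin{proof}
The new algebra is $B[s]$, where $B=\cA_k(X;G)$. If $\varphi(C)\subseteq k[s]$, then $c_1/c$ is integral over $k[s]$ and so belongs to it.

Otherwise the induced map $C\otimes k(s)\to B\otimes k(s)$ has a nonscalar element in its image. That image is infinite-dimensional over $k(s)$, while all proper quotients of $C\otimes k(s)$ are finite-dimensional. So the map is injective, and (N) gives $h\in B\otimes k(s)$. For an irreducible $q\in k[s]$, the least $q$-adic order of the coefficients is a valuation on $B\otimes k(s)$, because $B\otimes k[s]/(q)$ is a domain. As $P$ is monic and $P(h)\in B[s]$, none of these valuations is negative at $h$. Thus $h\in B[s]$.
\end{proof}

A \emph{fir} is a ring in which all one-sided ideals are free of unique rank. A fir is a domain, and two of its elements with a nonzero common right multiple generate a principal right ideal \cite{Co06}. Principal ideal domains are firs, and a free product of firs over a field is a fir \cite{Be74}. The next lemma is a version of Bergman's theorem on integral closure \cite{Be69}. The proof uses the generic point of the curve and Gauss's lemma, as does \cite{MM26}.

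\begin{lemma}\label{l:fir}
Let $k$ be algebraically closed and let $T$ be a $k$-algebra such that $T\otimes k(t)$ is a fir. For every embedding $\varphi\colon C\to T$, equation \eqref{e:h} has a solution in $T$.
\end{lemma}

\begin{proof}
The elements $a=c_1-ct$ and $b=c-P(t)$ commute, so the right ideal they generate in $T\otimes k(t)$ has a single generator $u$. This ideal is proper. Indeed, the map
\[
T[t]\to T,\qquad \sum t^i\tau_i\mapsto\sum c_i\tau_i ,
\]
vanishes on $aT[t]+bT[t]$ and sends each nonzero $\psi\in k[t]$ to $\varphi(P\psi)\ne0$.

Choose $u\in T[t]$ with $u(\alpha)\ne0$ for all $\alpha\in k$. If $uv\in T[t]$, then $v\in T[t]$, since a root of the least denominator of $v$ would give a zero divisor in $T$. Thus $u$ is a left divisor of $a$ and $b$ in $T[t]$. The leading coefficient of $b$ is $-1$, so that of $u$ is a unit, and we may take $u$ monic. As $u$ is not a unit and divides $a$, we have $u=t-h$ with $h\in T$. Then $a=(t-h)(-c)$, which is \eqref{e:h}.
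\end{proof}

\begin{lemma}\label{l:double}
If $G$ has property \textup{(N)}, then so does the disjoint union of two copies of $G$.
\end{lemma}

\begin{proof}
Let $k$ be algebraically closed, put $B=\cA_k(X;G)$, and let $\varphi$ embed $C$ in the free product $B*B$. By \eqref{e:proj}, $B$ lies in the group algebra of a direct product of free groups. This group is orderable, so the Malcev--Neumann theorem embeds $B$ in a division $k$-algebra $\Lambda$. Put $T=\Lambda*\Lambda\supseteq B*B$. The algebra $T\otimes k(t)$ is the free product over $k(t)$ of two copies of the principal ideal domain $\Lambda\otimes k(t)$. By Lemma~\ref{l:fir} there is $h\in T$ with $Q(h)=\varphi(Q)$ for all $Q\in C$. We must show that $h\in B*B$.

We describe $T$ by noncommutative differential forms, as in \cite{CQ95}. Identify $\Lambda$ with the first factor, write $a'$ for the copy of $a\in\Lambda$ in the second, and put $q(a)=a-a'$. Define
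\[
\mu\colon\Omega_n=\Lambda\otimes(\Lambda/k)^{\otimes n}\to T,\qquad a_0\otimes\dots\otimes a_n\mapsto a_0q(a_1)\cdots q(a_n).
\]
The identity $q(a)b=q(ab)-aq(b)+q(a)q(b)$ shows that $\sum_n\mu(\Omega_n)$ is a left ideal containing $1$. It therefore equals $T$.

Grade $\Lambda*k[y]$ by the degree in a new variable $y$. Its component of degree $n$ is $\Lambda^{\otimes(n+1)}$, with the tensor factors separated by $y$. Let $\theta$ be the homomorphism from $T$ to the completion $\prod_n\Lambda^{\otimes(n+1)}$ given by
\[
\theta(a)=a,\qquad\theta(a')=(1+y)^{-1}a(1+y).
\]
It maps $B*B$ into $\widehat B=\prod_nB^{\otimes(n+1)}$. For $\omega\in\Omega_n$, the series $\theta\mu(\omega)$ equals $\iota(\omega)$ plus terms of degree greater than $n$, where
\[
\iota(a_0\otimes\dots\otimes a_n)=a_0(ya_1-a_1y)\cdots(ya_n-a_ny).
\]
When this product is expanded, every term except $a_0ya_1\cdots ya_n$ has a tensor factor $1$ in a position other than the first. Hence the natural projection $\Lambda^{\otimes(n+1)}\to\Omega_n$ sends $\iota(\omega)$ to $\omega$. It follows that $\theta$ is injective, and that $\iota(\omega)\in B^{\otimes(n+1)}$ implies $\mu(\omega)\in B*B$.

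Write $h$ as a finite sum $\sum_n\mu(\omega_n)$ with $\omega_n\in\Omega_n$. We prove by induction that $\iota(\omega_n)\in B^{\otimes(n+1)}$. The element $\omega_0\in\Lambda$ is the constant term of $\theta(h)$, so $Q(\omega_0)\in B$ for all $Q\in C$. Either $\omega_0\in k$, or $Q\mapsto Q(\omega_0)$ is an embedding of $C$ in $B$. In the second case (N) and the uniqueness in \eqref{e:h} give $\omega_0\in B$.

Let $n\ge1$ and put $r=h-\sum_{i<n}\mu(\omega_i)$. By the induction hypothesis, $cr$ and $rc$ lie in $B*B$. Let $\gamma$ be the lowest nonzero component of $\theta(c)$. Taking lowest components of $\theta(cr)$ and $\theta(rc)$, we obtain
\[
\gamma\,\iota(\omega_n)\in\widehat B,\qquad \iota(\omega_n)\,\gamma\in\widehat B .
\]
Left multiplication by $\gamma$ applies an injective linear map to the first tensor factor and leaves the other $n$ factors unchanged. The first inclusion therefore gives $\iota(\omega_n)\in\Lambda\otimes B^{\otimes n}$. Likewise the second gives $\iota(\omega_n)\in B^{\otimes n}\otimes\Lambda$. Since $n\ge1$, these two spaces intersect in $B^{\otimes(n+1)}$. This completes the induction, and $h\in B*B$.
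\end{proof}

\begin{theorem}\label{t:droms}
Let $f\in\cA\setminus k$, and let $S=\supp(f)$ have $p$ components. If $G(S)$ has no induced path or cycle on four vertices, then $C_0(f)$ is a polynomial algebra in $p$ variables.
\end{theorem}

\begin{proof}
Let $G_0$ be the graph with no vertices, and let $G_{n+1}$ consist of two disjoint copies of $G_n$ and a vertex adjacent to all their vertices. By Lemmas~\ref{l:cone} and~\ref{l:double}, every $G_n$ has property (N). The property passes to induced subgraphs, since their algebras are retracts. By Wolk's theorem \cite{Wo62}, a nonempty graph with no induced path or cycle on four vertices is either disconnected or has a vertex adjacent to all the others. By induction, every such graph is an induced subgraph of some $G_n$, and so has property (N).

Let $Y$ be the union of the one-element components of $S$, and put $S'=S\setminus Y$. If $S'$ is empty, then $C_0(f)=k[Y]$. Otherwise $S'$ is connected, because two components with more than one element would give an induced cycle on four vertices. Put $K=k(Y)$ and regard $f$ as an element of $K[M_{S'}]$ with support $S'$. By Theorem~\ref{t:conn} and (N), its centralizer there is $K[h]$ for some $h$. We may assume that $h$ has zero constant term and that its coefficients lie in $k[Y]$ and have no common divisor.

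Suppose that $\sum\alpha_ih^i\in\cA_S$ with $\alpha_i\in K$, and that some $\alpha_i$ has a pole at an irreducible $q\in k[Y]$. Multiply by the least power of $q$ removing these poles and reduce modulo $q$. We obtain a nontrivial algebraic equation for the reduction of $h$ over the field of fractions of $k[Y]/(q)$. That reduction is nonscalar, a contradiction. Hence $C_0(f)=k[Y][h]$, and $|Y|+1=p$.
\end{proof}

\section{The general case}\label{s:gen}

Fix $f\in\cA\setminus k$, let $S_1,\dots,S_p$ be the components of $S=\supp(f)$, and put $\cE=\cE(S)$. Centralizers commute with extension of the ground field. In the two lemmas of this section we may therefore assume that $k$ is algebraically closed.

Generic matrices of prime order were applied to centralizers in free algebras in \cite{BRZ23}. We use a different prime for each factor of \eqref{e:proj}. Let $\mathbf n=(n_e)_{e\in\cE}$ be a family of distinct primes. For each $e$ take two generic matrices of order $n_e$, all entries being independent variables, and let $K_e$ be the field generated by the entries of these two matrices. By Amitsur's theorem (see \cite{Ro80}), the algebra generated by the two matrices has a central quotient ring $D_e$ which is a division algebra of degree $n_e$ over its centre $Z_e\subseteq K_e$, and $D_e\otimes_{Z_e}K_e=\Mat_{n_e}(K_e)$. Map $k\langle e\rangle$ to $D_e$ by sending the letters of $e$ to distinct generic matrices.

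For $J\subseteq\cE$ let $K_J$ and $Z_J$ be the composita of the fields $K_e$ and of the fields $Z_e$, $e\in J$. Let $D_J$ be the tensor product over $Z_J$ of the algebras $D_e\otimes_{Z_e}Z_J$, $e\in J$. Each of these is a division algebra, because over an algebraically closed field the tensor product of a domain and a commutative domain is a domain. Their degrees are coprime, so $D_J$ is a central division algebra over $Z_J$. We omit the subscript when $J=\cE$. From \eqref{e:proj} we obtain a homomorphism
\[
\rho_{\mathbf n}\colon\cA_S\to D\subseteq D\otimes_ZK=\Mat_n(K),\qquad n=\prod_{e\in\cE}n_e .
\]
We say that a statement holds for \emph{large} $\mathbf n$ if it holds whenever all $n_e$ are sufficiently large. Two properties will be used.
\begin{enumerate}
\item[(a)] A given nonzero element of $\bigotimes_{e\in J}k\langle e\rangle$ has nonzero image in $D_J$ for large $\mathbf n$. Indeed, matrices of order $n_e$ satisfy no identity of degree less than $2n_e$, and a tensor product over $k$ of injective maps is injective.
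\item[(b)] Let $n_e\ge m_e$ for all $e$. Specialize each generic matrix of order $n_e$ to the direct sum of a generic matrix of order $m_e$ and a zero matrix. Then $\rho_{\mathbf n}$ becomes the direct sum of $\rho_{\mathbf m}$ and other representations. For each of the latter there is an $e$ whose variables do not occur in it.
\end{enumerate}

\begin{lemma}\label{l:comm}
For large $\mathbf n$, the field $Z[\rho_{\mathbf n}(f)]$ is its own centralizer in $D$. Consequently $C_0(f)$ is commutative.
\end{lemma}

\begin{proof}
For $e\in\cE$ put $w_e=\sum_{x\in e}\deg_x$ and $d_e=w_e(f)>0$. By (a), fix a family $\mathbf m$ for which all the matrices $\rho_{\mathbf m}(f^{w_e})$ are nonzero, and hence invertible. Put $m=\prod m_e$.

Consider the fields belonging to $\mathbf m$. The total degree in the variables of $K_e$ is the negative of a valuation on $K$; extend it to the algebraic closure of $K$. The entries of $\rho_{\mathbf m}(f)$ have degree at most $d_e$, and therefore so do its eigenvalues. Its determinant has degree exactly $md_e$, since $\det\rho_{\mathbf m}(f^{w_e})\ne0$. Hence every eigenvalue has degree $d_e>0$. Nonzero elements algebraic over $K_{\cE\setminus\{e\}}$ have degree zero. So no eigenvalue of $\rho_{\mathbf m}(f)$ is algebraic over $K_{\cE\setminus\{e\}}$, for any $e$.

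Now let all $n_e$ exceed $m$. As $D$ is a division algebra, the characteristic polynomial of $\rho_{\mathbf n}(f)$ is $P^r$, where $P$ is its minimal polynomial over $Z$ and $r$ divides $n$. By Gauss's lemma the coefficients of $P$ are polynomials in the entries of the generic matrices. Thus the characteristic polynomial is still an $r$th power after the specialization (b). By the preceding paragraph, an eigenvalue of the summand $\rho_{\mathbf m}(f)$ is not an eigenvalue of any other summand. Its multiplicity is therefore at most $m$, and so $r\le m$. All prime divisors of $n$ exceed $m$, whence $r=1$.

Thus $Z[\rho_{\mathbf n}(f)]$ has degree $n$ over $Z$. It is a maximal subfield of $D$ and equals its own centralizer. For $g,g'\in C_0(f)$ we obtain $\rho_{\mathbf n}([g,g'])=0$ for large $\mathbf n$, and (a) gives $[g,g']=0$.
\end{proof}

\begin{lemma}\label{l:trdeg}
The transcendence degree of $C_0(f)$ is at most $p$.
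\end{lemma}

\begin{proof}
The set $\cE$ is the disjoint union of the sets $\cE(S_j)$. Write $Z_j$ for $Z_{\cE(S_j)}$, and write $Z_j'$ and $D_j'$ for $Z_J$ and $D_J$ with $J=\cE\setminus\cE(S_j)$. For large $\mathbf n$, let $\Phi$ be the subfield of $Z[\rho_{\mathbf n}(f)]$ generated by $\rho_{\mathbf n}(C_0(f))$. We first show that $\td(\Phi/k)\le p$.

The homomorphism $\rho_{\mathbf n}$ factors as
\[
\cA_S=\cA_{S\setminus S_j}\otimes\cA_{S_j}\longrightarrow D_j'[M_{S_j}]\longrightarrow D,
\]
where the second map is $Z_j'$-linear. By (a), for large $\mathbf n$ the image of $f$ in the middle algebra has support $S_j$. Let $g$ and $g'$ be the images there of two elements of $C_0(f)$. By Lemma~\ref{l:growth}, the $N^2$ products $g^a(g')^b$ with $0\le a,b<N$ lie in a space of dimension $O(N)$ over $Z_j'$. So $g$ and $g'$ are algebraically dependent over $Z_j'$, and
\[
\td(\Phi Z_j'/Z_j')\le1 .
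\]

The field $\Phi Z$ is algebraic over $Z$, so $\td(\Phi Z/Z_j')=\td(Z_j/k)$. Hence adjoining $Z_j$ to $\Phi Z_j'$ raises the transcendence degree by at least $\td(Z_j/k)-1$. Adjoining $Z_j$ to the smaller field $\Phi Z_1\cdots Z_{j-1}$ raises it by at least as much. Summing over $j$ gives $\td(\Phi Z/\Phi)\ge\td(Z/k)-p$. Therefore $\td(\Phi/k)\le p$.

Suppose that $g_0,\dots,g_p\in C_0(f)$ are algebraically independent. Take a sequence of families $\mathbf n$ in which every $n_e$ increases to infinity. The kernels of $\rho_{\mathbf n}$ on $k[g_0,\dots,g_p]$ are prime ideals. They form a descending chain by (b), and their intersection is zero by (a). Strict chains of prime ideals in this polynomial algebra have bounded length, so the kernels are eventually zero. This contradicts $\td(\Phi/k)\le p$.
\end{proof}

We return to an arbitrary field $k$.

\begin{theorem}\label{t:gen}
Let $f\in\cA\setminus k$, and let $S=\supp(f)$ have $p$ components. Then $C(f)=C_0(f)\otimes\cA_{S^\perp}$, and $C_0(f)$ is isomorphic to a subalgebra of $k[z_1,\dots,z_p]$. In particular, $C(f)$ is commutative if and only if the vertices of $S^\perp$ are pairwise adjacent.
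\end{theorem}

\begin{proof}
The decomposition is Lemma~\ref{l:supp}. By Lemmas~\ref{l:comm} and~\ref{l:trdeg}, the algebra $C_0(f)$ is commutative of transcendence degree at most $p$. Lemma~\ref{l:embed} gives the embedding.
\end{proof}

Let $\cL_Y$ be the Lie subalgebra generated by $Y\subseteq X$. It equals $\cL\cap\cA_Y$, as one sees by sending the other letters to zero. Since $\cL_S=\bigoplus_j\cL_{S_j}$, a Lie element with support $S$ is a sum of Lie elements with supports $S_1,\dots,S_p$.

\begin{corollary}\label{c:lie}
Let $0\ne f\in\cL$, let $S_1,\dots,S_p$ be the components of $S=\supp(f)$, and write $f=f_1+\dots+f_p$ with $f_j\in\cL_{S_j}$. Then $f_1,\dots,f_p$ are algebraically independent, and
\[
C(f)=k[f_1,\dots,f_p]\otimes\cA_{S^\perp},\qquad
C(f)\cap\cL=kf_1\oplus\dots\oplus kf_p\oplus\cL_{S^\perp}.
\]
\end{corollary}

\begin{proof}
Each $f_j$ belongs to $C_0(f)$, which is commutative. Hence $C_0(f)$ is the common centralizer of the $f_j$ in $\cA_S=\bigotimes_j\cA_{S_j}$. This is $\bigotimes_jC_0(f_j)$, and $C_0(f_j)=k[f_j]$ by Corollary~\ref{c:connlie}. Thus $C(f)$ is the enveloping algebra of the Lie subalgebra $kf_1\oplus\dots\oplus kf_p\oplus\cL_{S^\perp}$. By the Poincar\'e--Birkhoff--Witt theorem, its intersection with $\cL$ is that subalgebra.
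\end{proof}

The first formula shows that the number $p$ of variables in Theorem~\ref{t:gen} cannot be lowered, for any graph and any support. The second, applied over the field of fractions of an integral domain, is the main theorem of \cite{Po12}.

\begin{remark}
We do not know whether $C_0(f)$ is always a polynomial algebra. For connected support, Theorem~\ref{t:conn} reduces this to showing that $C_0(f)$ is integrally closed, which would follow from property (N) for all graphs. Our proof of (N) uses free products over $k$ and does not cover the path or the cycle on four vertices. For $p\ge2$, the results above also leave open whether $C_0(f)$ is finitely generated in general.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am58} S.~A. Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. \textbf{8} (1958), 1--10.

\bibitem{BRZ23} A.~Belov-Kanel, F.~Razavinia, W.~Zhang, \emph{Centralizers in free associative algebras and generic matrices}, Mediterr. J. Math. \textbf{20} (2023), article 85.

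\bibitem{Be69} G.~M. Bergman, \emph{Centralizers in free associative algebras}, Trans. Amer. Math. Soc. \textbf{137} (1969), 327--344.

\bibitem{Be74} G.~M. Bergman, \emph{Modules over coproducts of rings}, Trans. Amer. Math. Soc. \textbf{200} (1974), 1--32.

\bibitem{Co06} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{CQ95} J.~Cuntz, D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{DM97} V.~Diekert, Y.~M\'etivier, \emph{Partial commutation and traces}, in: Handbook of Formal Languages, vol.~3, Springer, 1997, 457--533.

\bibitem{Du86} C.~Duboc, \emph{On some equations in free partially commutative monoids}, Theoret. Comput. Sci. \textbf{46} (1986), 159--174.

\bibitem{DK92} G.~Duchamp, D.~Krob, \emph{The free partially commutative Lie algebra: bases and ranks}, Adv. Math. \textbf{95} (1992), 92--126.

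\bibitem{Ea72} P.~Eakin, \emph{A note on finite dimensional subrings of polynomial rings}, Proc. Amer. Math. Soc. \textbf{31} (1972), 75--80.

\bibitem{Mi18} N.~Miasnikov, \emph{Centralizers in free group algebras and nonsingular curves}, J. Algebra \textbf{516} (2018), 490--513.

\bibitem{MM26} N.~A. Miasnikov, A.~G. Myasnikov, \emph{Centralizers in free group algebras: the curve is always a line}, arXiv:2612.02789.

\bibitem{Po12} E.~N. Poroshenko, \emph{Centralizers in partially commutative Lie algebras} (in Russian), arXiv:1205.6627.

\bibitem{PT20} E.~N. Poroshenko, E.~I. Timoshenko, \emph{Partially commutative groups and Lie algebras}, arXiv:2011.10995.

\bibitem{Ro80} L.~H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem{Se89} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem{Sn26} J.~J. Snoj, \emph{Commutativity of centralizers in a coproduct of a free algebra and a polynomial algebra}, arXiv:2604.13916.

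\bibitem{Wo62} E.~S. Wolk, \emph{The comparability graph of a tree}, Proc. Amer. Math. Soc. \textbf{13} (1962), 789--795.

\end{thebibliography}

\end{document}
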